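\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,longtable}
\usepackage[margin=2.5cm]{geometry}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\m{\mathfrak m}
\newcommand\p{\mathfrak p}
\newcommand\q{\mathfrak q}
\newcommand\s{\mathfrak s}
\newcommand\z{\mathfrak z}
\newcommand\fa{\mathfrak a}
\newcommand\fb{\mathfrak b}
\newcommand\fc{\mathfrak c}
\newcommand\fk{\mathfrak k}
\newcommand\ft{\mathfrak t}
\newcommand\fu{\mathfrak u}
\newcommand\gl{\mathfrak{gl}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\so{\mathfrak{so}}
\newcommand\fsp{\mathfrak{sp}}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\X{\mathfrak X}
\newcommand\A{\mathfrak A}
\newcommand\eps{\varepsilon}
\newcommand\ess{\mathrm{ess}}
\newcommand\sat{\mathrm{sat}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
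\DeclareMathOperator{\SO}{SO}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\title[Weight lattices of affine homogeneous spaces]{An elementary computation of weight lattices of affine homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $H$ be a reductive subgroup of a connected reductive group $G$ such that $G/H$ has rank $\rk G$. Losev determined the root lattice and the weight lattice of $G/H$ by means of the theory of Hamiltonian actions and several earlier classifications. We give a short proof of his two theorems that uses neither. It is based on linear algebra in the isotropy representation and on the representation theory of $\fsl_2$.
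\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
All groups and varieties in this paper are defined over $\C$.

Consider a connected reductive group $G$, a Borel subgroup $B$ and a homogeneous space $X=G/H$. The weights of the $B$-semiinvariant rational functions on $X$ form the {\it weight lattice} $\X_{G,X}$, whose rank is called the rank of $X$. Knop \cite{Knop96} singled out a sublattice $\Lambda_{G,X}$, the {\it root lattice}, which depends only on the Lie algebras $\g,\h$.

In \cite{L} Losev gave an algorithm for computing $\X_{G,X}$. Results of Panyushev and Losev, recalled in \cite[Subsection 3.3]{L}, reduce the problem to the case where $H$ is reductive and $X$ has rank $\rk G$. The two main theorems of \cite{L} settle this case. The first gives the root lattices, and the second derives the weight lattices from them. Our purpose is to give a simpler proof of both, including their tables. They appear below as Theorems \ref{Thm:root} and \ref{Thm:weight}.

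The only earlier proof known to us is the original one. It applies the theory of Hamiltonian actions to $T^*X$, in particular the symplectic slice theorem, results on fibers of moment maps, and the invariants introduced in \cite{Lham}. It also takes as input the computation of Cartan spaces \cite{Lranks} and of Weyl groups \cite{LWeyl}, Kr\"amer's table of spherical subgroups \cite{Kramer}, and A.\,M.~Popov's classification of finite generic stabilizers. The candidates for $\h$ are then found and tested separately in each type. We use none of these results. Our argument has three steps.
\begin{enumerate}
\item For $B$ in general position, $\Lambda_{G,X}$ is the annihilator of the group $\Gamma$ of all $s\in N_G(\h)$ that fix $\h^\perp\cap\fb$ pointwise. The weight lattice is the annihilator of $\Gamma\cap H$.
\item Let $s\in\Gamma$, and let $\alpha$ be a root with $\alpha(s)\neq1$. A general element of $\h^\perp\cap\fb$ killed by $\alpha$ commutes with a nonzero element of $\h$. This yields a numerical condition on $\h$. By Cramer's rule, the elements of $\h$ obtained in this way span $(s-1)\h$, which reduces the problem to simple $\g$.
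\item For a long root, the main case of the numerical condition forces $[\h^\perp,\h^\perp]\subset\h$. This disposes of the types $D,E,G$ at once. In the types $A,B,C,F$ a short calculation remains.
\end{enumerate}

Several ideas come from earlier work. Step (1) is a variant of the description of weight lattices by generic stabilizers, due to Knop \cite{Knop90} and Panyushev \cite{Pan}. The idea of examining general points of a root hyperplane is taken from \cite[Proposition 4.4.6]{L}. The two cases of our Proposition \ref{Prop:wall} correspond to the strata $R^{(\alpha)},S^{(\alpha)}$ used there, and our numerical condition underlies the trace identity of \cite[Lemma 5.3.1]{L}. Codimension one strata play a similar role for compact groups in \cite{GL}. Step (3) is close to Kwon's classification \cite{Kwon} of homogeneous Legendrian subvarieties of adjoint varieties, since under our condition $H$ has a closed Legendrian orbit there. That classification relies on the list of isotropy irreducible spaces, and we do not use it. To our knowledge, what is new is the elementary proof of step (2) and the direct argument in step (3).

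The paper is organized as follows. Section \ref{S:notation} fixes notation and Section \ref{S:known} collects standard material. Steps (1) and (2) are carried out in Section \ref{S:isotropy}. Section \ref{S:main} contains step (3) and the main theorems. Section \ref{S:alg} summarizes the resulting computation. Sections \ref{S:known}--\ref{S:main} each open with a subsection describing their content.

\section{Notation and conventions}\label{S:notation}
Lie algebras of algebraic groups are denoted by the corresponding German letters.

{\bf Subalgebras.} A reductive subalgebra $\h\subset\g$ is the Lie algebra of a reductive subgroup. Ideals of $\h$ are assumed to be algebraic. We fix an invariant symmetric form on $\g$ that is positive definite on the cocharacters of a maximal torus. It is nondegenerate on $\h$, so $\g=\h\oplus\m$, where $\m:=\h^\perp$.

{\bf Borel subgroups.} We write $B=TU$, where $T$ is a maximal torus and $U$ is the unipotent radical. Neither $B$ nor $T$ is fixed. The character lattices of different Borel subgroups are identified by conjugation. Roots are regarded both as characters of $B$ and as linear forms on $\fb$. For a subgroup $\Gamma\subset B$, the lattice of characters trivial on $\Gamma$ is denoted by $\Ann\Gamma$.

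{\bf Roots and weights.} We write $Q$ and $P$ for the root lattice and the weight lattice of $[\g,\g]$. For simple $\g$, the lattice spanned by the long roots is $Q_l$. In the types $A,D,E$ all roots are long. The symbols $\eps_i$ and $\pi_i$ (fundamental weights) have their usual meaning, see \cite{OV}. The subalgebra generated by the root vectors $e_{\pm\alpha}$ is $\g^{(\alpha)}\cong\fsl_2$. For long $\alpha$ its conjugates are called {\it long root subalgebras}.

We also use the following notation for a module $V$.

\medskip
\noindent\begin{tabular}{p{2.2cm}p{12.6cm}}
$V^s$, $V^\xi$ & the fixed space of a group element $s$; the kernel of a Lie algebra element $\xi$ (and similarly for subalgebras).\\
$d_s(V)$ & $\dim (s-1)V$. For semisimple $s$ it is additive in exact sequences.\\
$V(j)$ & the $j$-eigenspace of the semisimple element $h$ under consideration.\\
$\mu(V)$ & the multiplicity in $V$ of the two-dimensional irreducible module over the subalgebra $\s\cong\fsl_2$ under consideration.
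\end{tabular}

\section{Known results and constructions}\label{S:known}
\subsection{Introduction}
Everything in this section is standard. Subsection \ref{SS:central} recalls Knop's definitions \cite{Knop96} and an easy case of the local structure theorem. Subsection \ref{SS:simple} lists a few facts about simple Lie algebras.

\subsection{Central automorphisms and root lattices}\label{SS:central}
Let $H\subset G$ be reductive, so that $X=G/H$ is affine. A semiinvariant of weight $\lambda$ is a nonzero $f\in\C(G)$ such that $f(b^{-1}gh)=\lambda(b)f(g)$ for $b\in B$, $h\in H$. Every $G$-automorphism of $X$ has the form $gH\mapsto gnH$ with $n\in N_G(H)$.

\begin{defi}
An element $n\in N_G(H)$ is {\it central for $X$} if for each $\lambda\in\X_{G,X}$ there is a scalar $\chi_\lambda(n)$ such that $f(gn)=\chi_\lambda(n)f(g)$ for all semiinvariants $f$ of weight $\lambda$. The classes of such elements form a subgroup $\A_{G,X}\subset N_G(H)/H$. The {\it root lattice} $\Lambda_{G,X}$ consists of all $\lambda\in\X_{G,X}$ for which the character $\chi_\lambda$ of $\A_{G,X}$ is trivial.
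\end{defi}

Let $V_\lambda$ be the irreducible $G$-module of highest weight $\lambda$. A central element $n$ acts on the isotypic component $V_\lambda\otimes(V_\lambda^*)^H$ of $\C[X]$ by the scalar $\chi_\lambda(n)$. We need the following properties.
\begin{itemize}
\item[(A1)] The elements of $\A_{G,X}$ are semisimple and lie in the center of $N_G(H)/H$. Indeed, the latter group acts faithfully on $\C[X]$.
\item[(A2)] Let $H'\supset H$ be reductive. If $n$ is central for $G/H$, then it normalizes $H'$ and is central for $G/H'$, with the same scalars. Indeed, $n$ preserves the $G$-submodule $\C[G/H']$, and $H'$ is the group of all right translations fixing this submodule pointwise.
\item[(A3)] If $B$ has an open orbit in $X$, then $\A_{G,X}=N_G(H)/H$. Indeed, semiinvariants of the same weight are then proportional.
\end{itemize}

We say that $H$ (or $\h$) is {\it small} if $G/H$ has rank $\rk G$. The next lemma is a special case of the local structure theorem \cite{BLV}, \cite{Knop94}. We include its usual proof.

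\begin{Lem}\label{Lem:local}
$H$ is small iff $\fb\cap\h=0$ for some Borel subalgebra $\fb$. In this case there is a semiinvariant $f\in\C[X]$ such that $X_f:=\{f\neq0\}$ is $B$-isomorphic to $(B/L_0)\times C$. Here $L_0\subset T$ is the finite group with $\Ann L_0=\X_{G,X}$, and $B$ acts trivially on $C$.
\end{Lem}
\begin{proof}
Let $H$ be small. Every semiinvariant is a quotient of two regular ones, so there is a semiinvariant $f\in\C[X]$ of strictly dominant weight $\lambda$. Send $x\in X_f$ to the linear form $\xi\mapsto(\xi f)(x)/f(x)$ on $\g$. This is a $B$-morphism from $X_f$ to $\{\nu\in\g^*:\nu|_\fb=\lambda\}\cong B/T$. Hence $X_f\cong B\times^T\Sigma$, where $\Sigma$ is an irreducible $T$-variety with weight lattice $\X_{G,X}$. Some open $T$-subvariety of $\Sigma$ has the form $(T/L_0)\times C$. It remains to multiply $f$ by a semiinvariant vanishing outside the corresponding open subset of $X$, and to shrink $C$. In particular, $B$ has finite stabilizers on $X_f$.

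Conversely, let $\fb\cap\h=0$. The rank of $X$ is the transcendence degree of $\C(X)^U$ over $\C(X)^B$. By Rosenlicht's theorem it equals $\dim B-\dim U=\rk G$.
\end{proof}

Thus reductive subalgebras of a small subalgebra $\h$ are small, and
\begin{equation}\label{eq:dim}
\dim\h\leqslant\dim\fu,
\end{equation}
with equality iff $B$ has an open orbit in $G/H$.

\subsection{Root subalgebras and Weyl involutions}\label{SS:simple}
For simple $\g$ and $\s=\g^{(\alpha)}$, the numbers $\mu(\g)$ are read off from the root system. They are given in Table \ref{T:mu}. If $\alpha$ is long and $h=\alpha^\vee$, then $\dim\g(1)=\mu(\g)$, $\dim\g(2)=1$, and $\g(j)=0$ for $j>2$.

\begin{longtable}{|c|c|c|c|c|c|c|c|c|c|}
\caption{The numbers $\mu(\g)$}\label{T:mu}\\\hline
$\g$&$A_r$&$B_r$&$C_r$&$D_r$&$E_6$&$E_7$&$E_8$&$F_4$&$G_2$\\\hline
$\alpha$ long&$2r-2$&$4r-6$&$2r-2$&$4r-8$&20&32&56&14&4\\\hline
$\alpha$ short&&0&$4r-8$&&&&&8&0\\\hline
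\end{longtable}

\begin{Lem}\label{Lem:linear}
Let $\h$ be a reductive Lie algebra, and let $\s\subset\h$ be spanned by an $\fsl_2$-triple $(e,h,f)$ such that $\dim\h(2)=1$ and $\h(j)=0$ for $j>2$.
\begin{enumerate}
\item $\s$ is a long root subalgebra of a simple ideal $\h'\subset\h$.
\item Let $E$ be an irreducible $\h'$-module with $\dim E(1)=1$ and $E(j)=0$ for $j>1$. Put $r=\dim E$. Then either $\h'=\fsl(E)$ and $\mu(\h)=2r-4$, or $\h'=\fsp(E)$ and $\mu(\h)=r-2$.
\end{enumerate}
\end{Lem}
\begin{proof}
Choose a Cartan subalgebra containing $h$ and positive roots for which $h$ is dominant. Then $\h(2)$ is a root space. Its root $\delta$ is the highest root of a simple ideal $\h'$, and $h=\delta^\vee$. This proves (1).

Let $\lambda$ be the highest weight of $E$, so $\lambda(h)=1$. If $\beta$ is a simple root with $\beta(h)=0$, then $\lambda-\beta$ is not a weight of $E$, whence $\lambda(\beta^\vee)=0$. So $\lambda$ involves only the fundamental weights occurring in $\delta$. Outside the types $A,C$ the weight $\delta$ is itself fundamental, and $\lambda(h)$ would be even. In the types $A,C$ we see that $E$ is the tautological module or its dual.
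\end{proof}

A simple Lie algebra $\g$ has an involution $\theta$ acting by $-1$ on a Cartan subalgebra $\ft$. This {\it Weyl involution} is unique up to $G$-conjugacy. Its fixed subalgebra, always denoted by $\fk$, has the basis $e_\alpha+\theta e_\alpha$, $\alpha>0$. For
$$\g=\fsl_n,\ \so_{2n+1},\ \fsp_{2n},\ \so_{2n},\ G_2,\ F_4,\ E_6,\ E_7,\ E_8$$
one has, respectively (see \cite{OV}),
$$\fk=\so_n,\ \so_{n+1}\oplus\so_n,\ \gl_n,\ \so_n\oplus\so_n,\ A_1\times\widetilde A_1,\ C_3\times A_1,\ C_4,\ A_7,\ D_8.$$
In $F_4$ the factor $A_1$ is a long root subalgebra and $C_3$ is its centralizer.

For $\g=\so_{2n+1}$ $(n\geqslant2)$, $\fsp_{2n}$ $(n\geqslant3)$, $F_4$ we denote by $\fk'$ the ideal $\so_{n+1}$, $\fsl_n$, $C_3$ of $\fk$, respectively. Its normalizer in $\g$ is $\fk$.

\section{Root lattices and isotropy representations}\label{S:isotropy}
\subsection{Introduction}
In this section $H$ is a small subgroup of a connected reductive group $G$, and $\fb\cap\h=0$. In Subsection \ref{SS:Gamma} we express both lattices of $G/H$ in terms of one diagonalizable group $\Gamma$. In Subsection \ref{SS:wall} we find the restrictions that a noncentral element of $\Gamma$ imposes on $\h$.

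\subsection{The group $\Gamma$}\label{SS:Gamma}
Set
$$\fc:=\m\cap\fb,\qquad \Gamma=\Gamma(\h):=\{s\in N_G(\h):\ s\text{ fixes }\fc\text{ pointwise}\}.$$

\begin{Lem}\label{Lem:Gamma}
\begin{enumerate}
\item The projection $\fc\to\fb/\fu$ is surjective. The space $\fc$ contains regular semisimple elements of $\g$, and $\Gamma$ lies in a maximal torus of $B$.
\item For a semisimple element $s\in B\cap N_G(\h)$,
$$s\in\Gamma\iff s\text{ acts trivially on }\g/(\fb+\h)\iff d_s(\g)=2d_s(\h).$$
\item Every $s\in\Gamma$ normalizes $H$ and is central for $G/H$, with $\chi_\lambda(s)=\lambda(s)^{-1}$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Taking orthogonal complements in $\fb\cap\h=0$, we get $\fu+\m=\g$, so $\fu+\fc=\fb$. An element of $\fb$ with regular image in $\fb/\fu$ is regular semisimple, and its centralizer in $G$ is a maximal torus of $B$.

(2) The element $s$ acts trivially on $\fc/(\fc\cap\fu)=\fb/\fu$, and $\fc\cap\fu$ is dual to $\g/(\fb+\h)$. This gives the first equivalence. The second follows from $d_s(\g/\fb)=\frac12d_s(\g)$.

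(3) By (2), $\fb+\g^s+\h=\g$. Hence the products $x=bgh$ with $b\in B$, $g\in Z_G(s)$, $h\in H^\circ$ are dense in $G$. For such a product $xs=(bs)g(s^{-1}hs)$. So $f(xs)=\lambda(s)^{-1}f(x)$ for each semiinvariant $f$ of weight $\lambda$ on $G/H^\circ$. Now apply (A2) to $H^\circ\subset H$.
\end{proof}

\begin{Prop}\label{Prop:Gamma}
For $B$ in general position,
$$\A_{G,G/H}=\Gamma H/H,\qquad \X_{G,G/H}=\Ann(\Gamma\cap H),\qquad \Lambda_{G,G/H}=\Ann\Gamma.$$
\end{Prop}
\begin{proof}
For $B$ in general position the point $x=eH$ lies in the set $X_f=(B/L_0)\times C$ of Lemma \ref{Lem:local}. So $B\cap H$ is finite and its annihilator is $\X_{G,G/H}$.

Let $\varphi$ be the automorphism of $X$ given by an element of $\A_{G,X}$. It preserves $X_f$ and fixes all $B$-invariant rational functions. Hence it commutes with the projection $X_f\to C$, and $\varphi(x)\in Bx$. Take any $s\in B$ with $\varphi(x)=sx$. Then $s\in N_G(H)$ and $\varphi(gH)=gsH$. By (A1), the unipotent part of $s$ lies in the finite group $B\cap H$, so $s$ is semisimple. The map $gH\mapsto sgs^{-1}H$ fixes $x$ and commutes with the projection to $C$. Therefore $s$ acts trivially on $T_xX/T_x(Bx)=\g/(\fb+\h)$, that is, $s\in\Gamma$.

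Together with Lemma \ref{Lem:Gamma}(3), this proves the first equality. For $\varphi=\mathrm{id}$ it shows that $B\cap H=\Gamma\cap H$, which gives the second. The third follows from the first two and the formula $\chi_\lambda(s)=\lambda(s)^{-1}$.
\end{proof}

From now on $B$ is in general position with respect to the finitely many subgroups under discussion. The group $\Gamma$ is defined through the adjoint action. So $\Lambda_{G,G/H}$ is a sublattice of $Q$ depending only on $(\g,\h)$, and we denote it by $\Lambda(\g,\h)$. For $\h=0$ we have $\Gamma=Z(G)$ and $\Lambda(\g,0)=Q$.

\begin{Cor}\label{Cor:sub}
For a reductive subalgebra $\h'\subset\h$,
$$\Gamma(\h')=\{s\in\Gamma(\h):(s-1)\h\subset\h'\}.$$
Hence $\Lambda(\g,\h)\subset\Lambda(\g,\h')$, with equality iff $(s-1)\h\subset\h'$ for all $s\in\Gamma(\h)$.
\end{Cor}
\begin{proof}
An element $s\in\Gamma(\h')$ normalizes $\h$, by Lemma \ref{Lem:Gamma}(3) and (A2). It fixes $\fc\subset\h'^\perp\cap\fb$, so $s\in\Gamma(\h)$. Then $d_s(\h')=\frac12d_s(\g)=d_s(\h)$, whence $(s-1)\h\subset\h'$. Conversely, let $s\in\Gamma(\h)$ and $(s-1)\h\subset\h'$. Then $s$ normalizes $\h'$ and $d_s(\h')=d_s(\h)=\frac12d_s(\g)$.
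\end{proof}

\subsection{Points on root hyperplanes}\label{SS:wall}
Fix $s\in\Gamma$. Let $R$ be the set of positive roots $\alpha$ with $\alpha(s)\neq1$, and put $d=\#R$. By Lemma \ref{Lem:Gamma}(2),
$$d_s(\h)=d_s(\m)=d.$$
We call $\xi\in\fc$ an {\it $\alpha$-point} if $\alpha$ is the only positive root vanishing at $\xi$. By Lemma \ref{Lem:Gamma}(1), different positive roots cut out different hyperplanes in $\fc$. So the $\alpha$-points are dense in the hyperplane $\alpha=0$.

Let $\alpha\in R$ and let $\xi$ be an $\alpha$-point. Then $\xi\in\fb^s$, and no root of $\g^s$ vanishes at $\xi$. Thus $\xi$ is regular semisimple in $\g^s$, and we may choose $T\subset B$ with $s\in T$, $\xi\in\ft$. For this choice
\begin{equation}\label{eq:centralizer}
\g^\xi=\ft+\g^{(\alpha)}.
\end{equation}
Consider the skew-symmetric form $(\xi,[x,y])$ on the $2d$-dimensional space $(s-1)\g$. Its kernel is $\C e_\alpha+\C e_{-\alpha}$. The $d$-dimensional subspace $(s-1)\h$ is isotropic, because $\xi\in\h^\perp$. Hence it meets the kernel. It does not contain $e_\alpha\in\fb$, so the intersection is a line:
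$$\g^\xi\cap(s-1)\h=\C z_\xi,\qquad 0\neq z_\xi\in\C e_\alpha+\C e_{-\alpha}.$$

\begin{Lem}\label{Lem:span}
The elements $z_\xi$, where $\xi$ runs over the $\alpha$-points and $\alpha$ runs over $R$, span $(s-1)\h$.
\end{Lem}
\begin{proof}
For $\xi\in\fc$ let $A(\xi)$ be the matrix of $\ad\xi:(s-1)\h\to(s-1)\m$. It is a $d\times d$ matrix, linear in $\xi$, and invertible when $\xi$ is regular semisimple. Let $A^\#(\xi)$ be its adjugate. If $\xi$ is an $\alpha$-point with $\alpha\in R$, then the image of $A^\#(\xi)$ lies in $\ker A(\xi)=\C z_\xi$.

Suppose that a linear form $\ell$ on $(s-1)\h$ kills all $z_\xi$. The entries of $\ell\circ A^\#(\xi)$ are forms of degree $d-1$ on $\fc$ that vanish on $d$ different hyperplanes. So they are zero. Taking $\xi$ regular semisimple, we get $\ell=0$.
\end{proof}

The following consequence is a special case of \cite[Proposition 8.8]{Lham}.

\begin{Cor}\label{Cor:product}
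Let $G_1,\dots,G_k$ be the simple normal subgroups of $G$ and $\h_i=\h\cap\g_i$. Then $\Gamma=Z(G)^\circ\,\Gamma_1\cdots\Gamma_k$, where $\Gamma_i$ is the group $\Gamma(\h_i)$ formed in $G_i$. In particular, $\Lambda(\g,\h)=\bigoplus_i\Lambda(\g_i,\h_i)$.
\end{Cor}
\begin{proof}
Each $z_\xi$ lies in some $\h_i$. By Lemma \ref{Lem:span} and Corollary \ref{Cor:sub}, $\Gamma(\h)=\Gamma(\bigoplus_i\h_i)$. For the subalgebra $\bigoplus_i\h_i$ the claim is clear from the definition of $\Gamma$.
\end{proof}

\begin{defi}
We say that $\h$ {\it satisfies} $(\mathrm N_\alpha)$ if it contains an element $h$ conjugate to $\alpha^\vee$ such that
$$\dim\g(2)=2\dim\h(2)+1,\qquad \dim\g(j)=2\dim\h(j)\quad(j>0,\ j\neq2).$$
\end{defi}

\begin{Prop}\label{Prop:wall}
Let $\alpha\in R$ and let $\xi$ be an $\alpha$-point. Then one of the following holds.
\begin{itemize}
\item[(N)] $\alpha(s)=-1$, and $\h$ satisfies $(\mathrm N_\alpha)$.
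\item[(S)] $z_\xi$ is nilpotent and lies in a subalgebra $\s\subset\h$ conjugate to $\g^{(\alpha)}$ for which $\mu(\g)=2\mu(\h)+2$.
\end{itemize}
If $\g$ is simple, then {\rm(S)} can occur only when $\alpha$ is long and $\g$ is of type $A,B,C$ or $F$.
\end{Prop}
\begin{proof}
{\it Step 1.} Let $\eta\in\m$ be any element that is $Z_G(s)$-conjugate to $\xi$. By (\ref{eq:centralizer}), $\g^\eta=\z\oplus\s$, where $\z$ is the center and $\s$ is conjugate to $\g^{(\alpha)}$. The element $s$ acts trivially on $\z$ and with the eigenvalues $1,\alpha(s)^{\pm1}$ on $\s$. The nilradicals of two opposite parabolic subalgebras with Levi part $\g^\eta$ are dual, hence isomorphic, $\s$-modules. So
\begin{equation}\label{eq:parity}
\g\cong\z\oplus\s\oplus M\oplus M
\end{equation}
for some $\s$-module $M$. Put $N=\m/[\h,\eta]$. The exact sequence $0\to\h^\eta\to\h\to\m\to N\to0$ gives
\begin{equation}\label{eq:slice}
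\g\oplus\h^\eta\cong\h\oplus\h\oplus N,\qquad d_s(N)=d_s(\h^\eta).
\end{equation}
The isomorphism is one of modules over any reductive subalgebra of $\h^\eta$.

{\it Step 2.} Suppose that $z_\xi$ is semisimple, and take $\eta=\xi$. Both $e_\alpha$ and $e_{-\alpha}$ occur in $z_\xi$, and the line $\C z_\xi$ is $s$-stable. Hence $\alpha(s)=-1$. Let $h$ be a multiple of $z_\xi$ conjugate to $\alpha^\vee$. Since $sh=-h$, the element $s$ interchanges $V(j)$ and $V(-j)$ for $V=\h^\xi$ and $V=N$. Therefore
$$d_s(V)\geqslant d_s(V(0))+\sum_{j>0}\dim V(j).$$
We have $d_s(N)=d_s(\h^\xi)=1$. As $h\in\h^\xi(0)$, it follows that $\h^\xi(j)=0$ for $j>0$. It also follows that $\sum_{j>0}\dim N(j)\leqslant1$. By (\ref{eq:parity}), $\dim\g(2)$ is odd. Now (\ref{eq:slice}) shows that $\dim N(2)=1$ and that (N) holds.

{\it Step 3.} Suppose that $z=z_\xi$ is not semisimple. Then it is nilpotent. We first move $\xi$ so that $\s\subset\h$. By the Jacobson--Morozov theorem and Morozov's lemma \cite[\S11, no.~2]{Bou}, the set $\{h\in[z,\h]:[h,z]=2z\}$ is nonempty, and each of its elements belongs to an $\fsl_2$-triple $(z,h,f)$ in $\h$. This set is an $s$-stable affine subspace, so we may take $h\in\h^s$.

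Since $[z,\xi]=0$, we have $\xi\in\bigoplus_{j\geqslant0}\m(j)$, and the component $\eta\in\m(0)$ of $\xi$ commutes with the triple. It is the limit of $\exp(t\ad h)\xi$ as $t\to-\infty$. The $Z_G(s)$-orbit of the semisimple element $\xi\in\g^s$ is closed, so it contains $\eta$. Thus Step 1 applies to $\eta$, and $\s$ is the span of $z,h,f$. In particular, $\h^\eta=(\z\cap\h)\oplus\s$ and $d_s(N)=2$.

{\it Step 4.} We determine the $\s$-module $N$ of Step 3. It is nontrivial. Otherwise $\m=[\h,\eta]+\m^\s$, so $H\m^\s$ is dense in $\m$, whereas a general element of $\m$ is regular semisimple. By (\ref{eq:parity}) and (\ref{eq:slice}), each nontrivial irreducible $\s$-module has even multiplicity in $N$.

For a suitable $t\in\C$ the semisimple element $s\exp(-th)$ centralizes $\s$. Hence $N$ is a direct sum of $s$-stable irreducible $\s$-modules. On a summand of dimension $r$ the eigenvalues of $s$ form a geometric progression with ratio $\alpha(s)\neq1$. So this summand contributes at least $\lfloor r/2\rfloor$ to $d_s(N)=2$. Thus $N$ has exactly two nontrivial summands. They have the same dimension $r\in\{2,3\}$, and each contributes $1$. If $r=3$, then the eigenvalues are $1,-1,1$, and (\ref{eq:slice}) gives (N). If $r=2$, then (\ref{eq:slice}) gives (S).

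Finally, in case (S) the number $\mu(\h)$ is even, because the $\s$-module $\h$ is orthogonal. So $\mu(\g)\equiv2\pmod4$, and the last claim follows from Table \ref{T:mu}.
\end{proof}

\section{Computation of root and weight lattices}\label{S:main}
\subsection{Introduction}
We now state the two main theorems of \cite{L}, beginning with the root lattices. By Corollary \ref{Cor:product}, it suffices to find them for simple $\g$.

\begin{defi}
A small subalgebra $\h$ of a simple Lie algebra $\g$ is {\it $\Lambda$-essential} if $\Lambda(\g,\h')\neq\Lambda(\g,\h)$ for every ideal $\h'\subsetneq\h$.
\end{defi}

\begin{Thm}[{\cite[Theorem 5.1.2]{L}}]\label{Thm:root}
Let $\g$ be simple.
\begin{enumerate}
\item Up to conjugacy, the nonzero $\Lambda$-essential subalgebras of $\g$ and their root lattices are those of Table \ref{T:root}.
\item Every small subalgebra $\h\subset\g$ has a unique $\Lambda$-essential ideal $\h^\ess$ with $\Lambda(\g,\h^\ess)=\Lambda(\g,\h)$. It contains all $\Lambda$-essential ideals of $\h$.
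\end{enumerate}
\end{Thm}

{\small\renewcommand{\arraystretch}{1.3}
\begin{longtable}{|c|c|c|c|}
\caption{$\Lambda$-essential subalgebras and their root lattices $(x_i\in\Z)$}\label{T:root}\\\hline
N&$\g$&$\h$&$\Lambda(\g,\h)$\\\hline
1, 5, 8--10, 12--15&any&$\fk$&$2Q$\\\hline
2&$\fsl_{2n+1}$, $n\geqslant1$&$\fsl_{n+1}$&$\{\sum_{i\neq n+1}x_i\eps_i:\sum x_i=0\}$\\\hline
3&$\fsl_{2n+1}$, $n\geqslant2$&$\fsp_{2n}$&$\{\sum x_i\eps_i:\sum x_{2i}=\sum x_{2i+1}=0\}$\\\hline
4&$\so_{2n+1}$, $n\geqslant2$&$\so_{n+1}$&$Q_l$\\\hline
6&$\so_{2n+1}$, $n\geqslant2$&$\gl_n$&$\{\sum x_i\eps_i:x_n+x_{n-2}+\cdots\text{ is even}\}$\\\hline
7&$\fsp_{2n}$, $n\geqslant3$&$\fsl_n$&$Q_l$\\\hline
11&$F_4$&$C_3$&$Q_l$\\\hline
\end{longtable}}

The rows are numbered as in \cite{L}. In rows 2--4 the tautological $\g$-module is $V=E\oplus F$, and $\h=\fsl(E),\fsp(E),\so(E)$ acts trivially on $F$. In rows 6 and 7 we have $V=E\oplus E^*\oplus\C$ and $V=E\oplus E^*$, where $E,E^*$ are isotropic and $\h=\gl(E),\fsl(E)$. In rows 4, 7, 11 we have $\h=\fk'$.

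\begin{Rem}
Row 4 with $n=2$ appears in \cite{L} as row 7 with $n=2$. We have corrected two misprints in row 6 of the arXiv version of \cite{L}, where the range is $n\geqslant3$ and the term $x_n$ is missing. The calculation in the proof given there agrees with our entry.
\end{Rem}

We turn to weight lattices. Let $G=Z(G)^\circ\times G_1\times\dots\times G_k$ with $G_i$ simple and simply connected, and let $H\subset G$ be small. Denote by $\widehat H$ the connected subgroup with Lie algebra $\widehat\h=\bigoplus_i(\h\cap\g_i)^\ess$. Let $H^\sat$ be the preimage of $\A_{G,G/\widehat H}$ in $N_G(\widehat H)$.

\begin{Thm}[{\cite[Theorem 5.1.3]{L}}]\label{Thm:weight}
Put $H_0=H\cap H^\sat$.
\begin{enumerate}
\item $\X_{G,G/H}=\X_{G,G/H_0}$, $\h_0=\widehat\h$ and $H_0^\sat=H^\sat$. The group $H_0$ is the largest normal subgroup of $H$ contained in $H^\sat$.
\item Suppose $H\subset H^\sat$. Then $H^\circ=\prod_iH_i$, where $H_i\subset G_i$ is connected and $\h_i$ is $\Lambda$-essential. The map $\lambda\mapsto\chi_\lambda$ identifies $\X_{G,G/H^\circ}/\Lambda(\g,\h)$ with the character group of the diagonalizable group $H^\sat/H^\circ$. One has
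\begin{align*}
\X_{G,G/H^\circ}/\Lambda(\g,\h)&=\X(Z(G)^\circ)\oplus\bigoplus_i\X_{G_i,G_i/H_i}/\Lambda(\g_i,\h_i),\\
H^\sat/H^\circ&=Z(G)^\circ\times\prod_iH_i^\sat/H_i,
\end{align*}
and the duality is the product of the dualities between the factors. On $Z(G)$ one has $\chi_\lambda=\lambda^{-1}$. If $\h_i=0$, then $H_i^\sat=Z(G_i)$. The other factors are described in Table \ref{T:weight}.
\item If $H\subset H^\sat$, then $\X_{G,G/H}=\{\lambda\in\X_{G,G/H^\circ}:\chi_\lambda|_H=1\}$.
\end{enumerate}
\end{Thm}

In Table \ref{T:weight} the group $H$ is connected and $G$ is simply connected. In rows 4 and 6 we have $Z(G)\subset H$, and we pass to $G=\SO_{2n+1}$. In row 3, $\omega$ is a nonzero $H$-invariant element of $\bigwedge^2E$. In rows 2--7 the indicated weight generates $\X_{G,G/H}/\Lambda(\g,\h)$.

{\small\renewcommand{\arraystretch}{1.3}
\begin{longtable}{|c|c|c|c|c|}
\caption{The duality between $\X_{G,G/H}/\Lambda(\g,\h)$ and $H^\sat/H$}\label{T:weight}\\\hline
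N&$\X_{G,G/H}$&$H^\sat$&$H^\sat/H$&characters\\\hline
$\h=\fk$&$2P$&$N_G(H)$&$Z(G)$&$\chi_{2\lambda}(g)=\lambda(\theta(g)g^{-1})$\\\hline
2&$P$&$\{g\in N_G(H):g|_F=c\in\C^\times\}$&$\C^\times$&$\chi_{\pi_1}(g)=c^{-1}$\\\hline
3&$P$&$N_G(H)$&$\C^\times$&$\chi_{\pi_2}(g)=c^{-1}$ if $g\omega=c\omega$\\\hline
4&$Q$&$\{g\in G:g|_F=\pm1\}$&$\Z/2$&$\chi_{\eps_1}\neq1$\\\hline
6&$Q$&$N_G(H)$&$\Z/2$&$\chi_{\eps_1+\eps_2}\neq1$\\\hline
7&$Q_l+\Z\pi_n$&$\{g\in\GL(E):\det g=\pm1\}$&$\Z/2$&$\chi_{\pi_n}\neq1$\\\hline
11&$Q_l$&$H$&$1$&\\\hline
\end{longtable}}

In Subsection \ref{SS:N} we find the subalgebras satisfying $(\mathrm N_\alpha)$. In Subsection \ref{SS:tables} we verify the entries of the two tables. The theorems are proved in Subsections \ref{SS:proof1} and \ref{SS:proof2}. In Subsections \ref{SS:N}--\ref{SS:proof1} the algebra $\g$ is simple.

\subsection{Subalgebras satisfying $(\mathrm N_\alpha)$}\label{SS:N}
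\begin{Prop}\label{Prop:long}
A small subalgebra $\h$ that satisfies $(\mathrm N_\alpha)$ for a long root $\alpha$ is conjugate to $\fk$.
\end{Prop}
\begin{proof}
Let $(e,h,f)$ be an $\fsl_2$-triple with $\g(2)=\C e$ and $\g(-2)=\C f$. By $(\mathrm N_\alpha)$, we have $e,f\in\m$ and $\dim\h(1)=\dim\m(1)=\dim\m(-1)$.

We claim that $[e,\m]\subset\h$. Clearly $[e,\m(j)]=0$ for $j>0$, and $[e,\m(-2)]=\C h$. The space $[e,\m(0)]\subset\C e$ is orthogonal to $f$, because $\m(0)$ is orthogonal to $h$. So it is zero. Finally, $[e,[f,x]]=x$ for $x\in\g(1)$. Hence $\ad f:\h(1)\to\m(-1)$ is injective, therefore bijective, and $[e,\m(-1)]=\h(1)$. This proves the claim.

The rest is a standard argument. The $\h$-module $\p=\{x\in\m:[x,\m]\subset\h\}$ contains $e$. There is a compact real form of $\g$ over which $\h$ is defined. Then $\p$ is defined over it too, so $\m=\p\oplus\q$ with $\q$ orthogonal to $\p$. The space $[\p,\q]$ lies in $\h$ and is orthogonal to $\h$, hence is zero. It follows that $\p+[\p,\p]$ is a nonzero ideal of $\g$, so $\p=\m$.

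Thus $\h$ and $\m$ are the eigenspaces of an involution of $\g$. The centralizer of a regular semisimple element of $\fc$ is a Cartan subalgebra stable under this involution. It lies in $\fb$, so it meets $\h$ trivially. Hence the involution acts on it by $-1$.
\end{proof}

\begin{Prop}\label{Prop:short}
Let $\g$ be $\so_{2n+1}$ $(n\geqslant2)$, $\fsp_{2n}$ $(n\geqslant3)$ or $F_4$. Let $\h$ be a small subalgebra satisfying $(\mathrm N_\alpha)$ for a short root $\alpha$. Then, up to conjugacy, either $\fk'\subset\h\subset\fk$ or $(\g,\h)=(\so_{2n+1},\gl_n)$.
\end{Prop}
\begin{proof}
The spaces $\g(\pm2)$ generate a subalgebra $\so_{2k+3}$, where $k=n-1,1,3$, respectively. Write it as $\bigwedge^2(\C v_+\oplus W\oplus\C v_-)$, where the vectors $v_\pm$ are isotropic and orthogonal to $W$, $(v_+,v_-)=1$, and $h=2v_+\wedge v_-$. Then $\g(\pm2)=v_\pm\wedge W$. By $(\mathrm N_\alpha)$, we have $\h(\pm2)=v_\pm\wedge W_\pm$ with $\dim W_\pm=k$. The subspaces $W_+$ and $W_-$ are dually paired, since $\h(2)$ and $\h(-2)$ are. For $x,y\in W$,
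\begin{align*}
[v_+\wedge x,\ v_-\wedge y]&=-x\wedge y-(x,y)\,v_+\wedge v_-,\\
[v_+\wedge x,[v_+\wedge x,\ v_-\wedge y]]&=v_+\wedge\big(2(x,y)x-(x,x)y\big).
\end{align*}
The first formula shows that $W_+\wedge W_-\subset\h$. By the second, if $W_+$ contains a nonisotropic vector, then $W_-\subset W_+$. The same holds with the signs interchanged. So there are two possibilities.
\begin{itemize}
\item[(a)] $W_+=W_-$ is nondegenerate. Then $\h(\pm2)$ generate $\so_{k+2}=\bigwedge^2(\C v_+\oplus W_+\oplus\C v_-)$, which contains $h$.
\item[(b)] $W_+$ and $W_-$ are isotropic. Then $\h$ contains $\gl_{k+1}=(\C v_+\oplus W_-)\wedge(\C v_-\oplus W_+)$.
\end{itemize}

{\it The case $\g=\so_{2n+1}$.} In case (a), $\h=\h(-2)\oplus\h(0)\oplus\h(2)$ normalizes $\so_{n+1}=\fk'$, so $\h\subset\fk$. In case (b), $\h=\gl_n$ by (\ref{eq:dim}).

{\it The case $\g=\fsp_{2n}$.} Write $\g=S^2V$. Then $\dim V(1)=2$, $\g(2)=S^2V(1)$ and $\g(1)=V(1)V(0)$. So $\dim\h(1)=\dim V(0)=2n-4$. The quadratic form on $W\cong S^2V(1)$ is the discriminant.

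In case (a), $\h(2)=\C p_1p_2$ for a basis $p_1,p_2$ of $V(1)$. Hence $\h(0)$ preserves the lines $\C p_i$. By Lemma \ref{Lem:linear}(1), $\so_3$ lies in a simple ideal $\h'\subset\h$. The top eigenspace of $h$ in an irreducible $\h'$-module is irreducible over $\h'(0)$. So the $\h'$-module $V$ has exactly two nontrivial irreducible summands, and Lemma \ref{Lem:linear}(2) applies to both. They have the same dimension $r\leqslant n$, and $2n-4=\mu(\h)$ equals $2r-4$ or $r-2$. As $n\geqslant3$, we get $\h'=\fsl_n$. The two summands are not self-dual, hence are isotropic. Thus $\h'=\fk'$ and $\h\subset\fk$.

In case (b), there are dual bases $p_1,p_2$ of $V(1)$ and $q_1,q_2$ of $V(-1)$ such that $\gl_2$ is spanned by $p_1^2,q_1^2,p_1q_1,p_2q_2$. Decomposing into weight spaces, we get $\h(1)=p_1Y_1\oplus p_2Y_2$ with $Y_i\subset V(0)$ and $\dim Y_1+\dim Y_2=\dim V(0)$. Since $[\h(1),\h(1)]\subset\C p_1^2$, the space $Y_2$ is skew-orthogonal to $Y_1+Y_2$. So $Y_1$ is the skew-orthogonal complement of $Y_2$ and contains $Y_2$. On the other hand, $p_1Y_1$ and $q_1Y_1$ are opposite weight spaces of $\h$, so $Y_1$ is nondegenerate. Hence $Y_2=0$, $Y_1=V(0)$ and $\h\supset\fsp_{2n-2}$. This contradicts (\ref{eq:dim}), because $(n-1)(2n-1)>n^2$.

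{\it The case $\g=F_4$.} Here $\dim\h(1)=4$ and $\dim\h(2)=3$.

In case (b), choose the standard coordinates so that $h=\eps_1^\vee$ and the roots of $\gl_4$ are $\eps_i-\eps_j$. Exactly eight of the roots $\frac12(\pm\eps_1\pm\eps_2\pm\eps_3\pm\eps_4)$ are roots of $\h$. They form a set stable under permutations of the $\eps_i$ and under $-1$. So they are all those with an even, or all those with an odd, number of minus signs. In both cases two of them add up to $\eps_1+\eps_2$. This contradicts $\dim\h(2)=3$.

In case (a), let $\s$ be a long root subalgebra of $\so_5$. It is a long root subalgebra of $\g$, hence of a simple ideal $\h'\subset\h$ by Lemma \ref{Lem:linear}(1). This ideal contains $\so_5$, and therefore $\h(\pm1)$. So $\dim\h'\geqslant18$. The trace of $(\ad h)^2$ on $\h'$ is $2(4+3\cdot4)=32$. Since $h$ is the coroot of a short root of $\so_5$, this is twice the corresponding trace $8+2\mu(\h')$ for the coroot of $\s$. So $\mu(\h')=4$. By Table \ref{T:mu}, $\h'$ is $A_3$, $C_3$ or $G_2$, and its dimension leaves only $C_3$.

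It remains to identify the embedding. Extend a Cartan subalgebra $\ft'$ of $\h'$ to one of $\g$. The three long root subalgebras of $(\h',\ft')$ are conjugate to $\s$, so they are $\g^{(\beta_i)}$ for pairwise orthogonal long roots $\beta_1,\beta_2,\beta_3$. There is a long root $\beta_4$ orthogonal to these, and the roots of $F_4$ are $\pm\beta_i$, $\frac12(\pm\beta_i\pm\beta_j)$ and $\frac12(\pm\beta_1\pm\beta_2\pm\beta_3\pm\beta_4)$. The $\ft'$-weights $\frac12(\pm\beta_i\pm\beta_j)$, $i<j\leqslant3$, have multiplicity one in $\g$. So $\h'$ is the centralizer of $\g^{(\beta_4)}$. Thus, up to conjugacy, $\h'=\fk'$ and $\h\subset\fk$.
\end{proof}

\subsection{Lattices of the pairs in the tables}\label{SS:tables}
We check that each $\h$ in Table \ref{T:root} is small and that the entries of both tables are correct with $\Gamma H$ in place of $H^\sat$. By Proposition \ref{Prop:Gamma}, $\Gamma H=H^\sat$ once $\h$ is known to be $\Lambda$-essential.

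{\it The case $\h=\fk$.} Let $\theta=-1$ on $\ft$, and let $B\supset T$. Then $\g=\fb\oplus\fk$, so $\fk$ is small and $B$ is in general position. We have $\fc=\ft$. An element $t\in T$ normalizes $\fk$ iff $\alpha(t)=\alpha(t)^{-1}$ for all roots $\alpha$. Hence
$$\Gamma=\{t\in T:t^2\in Z(G)\},\qquad\Lambda(\g,\fk)=2Q.$$
The fixed group of an involution of a simply connected semisimple group is connected \cite[\S8]{St}. So $H=G^\theta$, $\Gamma\cap H=\{t\in T:t^2=1\}$ and $\X_{G,G/H}=2P$. By (A3), $\Gamma H=N_G(H)$. For $g\in tH$ with $t\in\Gamma$ we have $\theta(g)g^{-1}=t^{-2}$. This gives the first row of Table \ref{T:weight}.

{\it Rows 4, 7, 11.} We need slightly more than the tables state.

\begin{Lem}\label{Lem:between}
If $\h$ is reductive and $\fk'\subset\h\subsetneq\fk$, then $\Lambda(\g,\h)=Q_l$.
\end{Lem}
\begin{proof}
Take $G$ adjoint. By the previous case, for $B$ in general position $\ft=\fk^\perp\cap\fb$ is a Cartan subalgebra, and $\Gamma(\fk)=\{t\in T:t^2=1\}$. Also $\ft\subset\fc$. Suppose that $\alpha(s)\neq1$ for some $s\in\Gamma(\h)\subset\Gamma(\fk)$ and some long positive root $\alpha$. Choose an $\alpha$-point $\xi\in\ft$. Then $z_\xi\in\fk$ is a multiple of $e_\alpha+\theta e_\alpha$, so it is semisimple. Propositions \ref{Prop:wall} and \ref{Prop:long} give $\dim\h=\dim\fk$, a contradiction. Thus
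$$Q_l\subset\Lambda(\g,\h)\subset\Lambda(\g,\fk')\subset Q.$$

It remains to show that the order of $\Gamma(\fk')$ is at least $[Q:Q_l]$. This index is $2,2^{n-1},4$ for $\g=\so_{2n+1},\fsp_{2n},F_4$. By Corollary \ref{Cor:sub}, $\Gamma(\fk')$ is the kernel of the action of $\Gamma(\fk)\cong(\Z/2)^{\rk G}$ on $\fk/\fk'$. For $\fsp_{2n}$ the image of this action lies in $\GL_1$ and has order at most $2$. For $F_4$ it lies in $\PSL_2$ and has order at most $4$. For $\so_{2n+1}$, a regular element of $\ft\subset E\wedge F$ maps $E$ to $F$. Since $\dim E>\dim F$, its kernel, the line $V^\ft$, lies in $E$. Hence the element $s_0\in T$ with all $\eps_i(s_0)=-1$ acts on $F$ by $-1$, and so it lies in $\Gamma(\fk')$.
\end{proof}

Now let $\h=\fk'$. In row 4 we have $\Gamma=\{1,s_0\}$ and $s_0\notin H$. In row 7, $\Gamma=\{t\in T:t^2=1\}$ lies in $G^\theta=\GL(E)$. Counting the eigenvalues $-1$ of $t\in\Gamma$ on $E\oplus E^*$, we get $\det(t|_E)=\pi_n(t)$. So $\Gamma\cap H$ is the kernel of $\pi_n$ on $\Gamma$.

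In row 11, $\Gamma\subset G^\theta$. In the notation of the proof of Proposition \ref{Prop:short}, all roots are even on $\beta_1^\vee+\dots+\beta_4^\vee$. So the central element $\beta_4^\vee(-1)$ of the factor $A_1$ equals $\prod_{i\leqslant3}\beta_i^\vee(-1)\in H$. Hence $G^\theta/H\cong\PSL_2$ has trivial center, and $\Gamma\subset H$ by (A1). In all three rows the entries of Table \ref{T:weight} now follow from Proposition \ref{Prop:Gamma}.

{\it Row 2.} Every module $\bigwedge^iV^*$ has a nonzero $H$-invariant. So $H$ is small, $\X_{G,G/H}=P$, and $\Gamma\cap H=1$. By (A1), restriction to $F$ embeds $\Gamma$ into the center $\C^\times$ of $N_G(H)/H=\GL(F)$.

Let $B$ be the stabilizer of a general flag $V_1\subset\dots\subset V_{2n+1}$. Then $L=V_{n+1}\cap E$ is a line complementary to $V_n+F$. For $c\in\C^\times$ let $s_c$ act by $c^{-2n}$ on $L$ and by $c$ on $V_n+F$. This element preserves $E$, $F$ and the flag. Unless it is central in $G$, we have $d_{s_c}(\g)=4n$ and $d_{s_c}(\h)=2n$. By Lemma \ref{Lem:Gamma}(2), $s_c\in\Gamma$. Therefore $\Gamma=\{s_c:c\in\C^\times\}$. Both entries follow, since $\eps_i(s_c)=c$ for $i\neq n+1$.

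{\it Rows 3 and 6.} We argue as in \cite{L} for row 6. Choose nonzero $H$-invariants $v\in V$ and $\omega\in\bigwedge^2V$. The products $\omega^i$ and $v\wedge\omega^i$ give nonzero invariants in all exterior powers of $V$. So $H$ is small, and $\X_{G,G/H}$ is the whole character lattice of $B$. Equality holds in (\ref{eq:dim}), hence $\Gamma H=N_G(H)$ by (A3). This group acts on the invariant in $\bigwedge^jV$ by the inverse of $\chi_{\eps_1+\dots+\eps_j}$, where $j\leqslant\rk G$.

In row 3, $N_G(H)/H\cong\C^\times$, where $g\omega=c\omega$ and $gv=c^{-n}v$. We get $\chi_{\eps_j}(g)=c^n$ for odd $j$ and $\chi_{\eps_j}(g)=c^{-n-1}$ for even $j$. So $\sum x_j\eps_j$ lies in $\Lambda(\g,\h)$ iff $\sum x_{2i+1}=(n+1)m$ and $\sum x_{2i}=nm$ for some $m\in\Z$. Subtracting $m\sum\eps_j=0$, we may take $m=0$.

In row 6, $N_G(H)/H$ has order two. Its nontrivial element $g$ interchanges $E$ and $E^*$, and $g\omega=-\omega$, $gv=(-1)^nv$. We get $\chi_{\eps_j}(g)=(-1)^{n-j+1}$, as required.

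\subsection{Proof of Theorem \ref{Thm:root}}\label{SS:proof1}
We begin with assertion (2). By Corollary \ref{Cor:sub}, the ideals $\fa\subset\h$ with $\Lambda(\g,\fa)=\Lambda(\g,\h)$ are closed under intersection. Let $\h^\ess$ be the smallest of them. An ideal of an ideal of $\h$ is an ideal of $\h$, so $\h^\ess$ is the only $\Lambda$-essential one among them.

Let $\fa\subset\h$ be any $\Lambda$-essential ideal. For $s\in\Gamma(\fa)\subset\Gamma(\h)$ we have $(s-1)\fa\subset\fa\cap\h^\ess$. By Corollary \ref{Cor:sub}, $\fa$ and $\fa\cap\h^\ess$ have the same root lattice. Hence $\fa\subset\h^\ess$.

We turn to assertion (1). Let $\h\neq0$ be $\Lambda$-essential and not conjugate to $\fk$. Take $B$ in general position for $\h$ and its simple ideals. Since $\Lambda(\g,\h)\neq Q$, there is $s\in\Gamma\setminus Z(G)$. We apply Proposition \ref{Prop:wall} to the positive roots $\alpha$ with $\alpha(s)\neq1$. By Proposition \ref{Prop:long}, case (N) does not occur for long roots.

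{\it Types $D,E,G$.} Case (S) does not occur either. So $\alpha(s)=1$ for all long roots, which is absurd in the types $D,E$. In $G_2$ it gives $s^3=1$, while (N) gives $\alpha(s)=\pm1$ for the short roots. So $s=1$, again a contradiction.

{\it Types $B,C,F$.} The short roots span $Q$, so $\alpha(s)\neq1$ for some short root $\alpha$. For this root (N) holds. By Proposition \ref{Prop:short}, either $\h$ is as in row 6, or $\fk'\subset\h\subsetneq\fk$. In the latter case $\h$ and its ideal $\fk'$ have the same root lattice by Lemma \ref{Lem:between}. So $\h=\fk'$.

{\it Type $A$.} Let $\g=\fsl(V)$ and $m=\dim V$. Case (S) holds for every $z_\xi$. The coroot of the corresponding subalgebra $\s$ has the eigenvalues $1,-1,0,\dots,0$ on $V$. By Lemma \ref{Lem:linear}, $z_\xi$ lies in a simple ideal $\h'=\fsl(E)$ or $\fsp(E)$ of $\h$, where $V=E\oplus V^{\h'}$. The equality $2m-4=2\mu(\h)+2$ gives $m=2\dim E-1$ or $m=\dim E+1$, respectively. So $\h'$ is as in row 2 or 3.

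There is only one such ideal in $\h$, because $\dim E>m/2$ and all other simple ideals act trivially on $E$. By Lemma \ref{Lem:span}, $\h'$ contains $(s-1)\h$ for all $s\in\Gamma$. By Corollary \ref{Cor:sub}, $\Lambda(\g,\h')=\Lambda(\g,\h)$, so $\h=\h'$.

Conversely, let $\h$ be a subalgebra from Table \ref{T:root}. Its root lattice was computed in Subsection \ref{SS:tables} and differs from $Q$. So $\h^\ess\neq0$, and by the above $\h^\ess$ also occurs in the table. For a given $\g$, different entries have different lattices. Hence $\h^\ess=\h$. \qed

\subsection{Proof of Theorem \ref{Thm:weight}}\label{SS:proof2}
By Corollaries \ref{Cor:sub} and \ref{Cor:product}, $\Gamma(\widehat\h)=\Gamma(\h)=:\Gamma$. Proposition \ref{Prop:Gamma} gives
$$H^\sat=\Gamma\widehat H,\qquad H_0=(\Gamma\cap H)\widehat H,\qquad\Gamma\cap H_0=\Gamma\cap H.$$
The group $\Gamma\cap H$ is finite, so $\h_0=\widehat\h$. Hence $H_0^\sat=H^\sat$, and both $\X_{G,G/H}$ and $\X_{G,G/H_0}$ equal $\Ann(\Gamma\cap H)$. By the uniqueness in Theorem \ref{Thm:root}(2), $H$ normalizes $\widehat H$. By (A1), $H_0/\widehat H$ is central in $H/\widehat H$, so $H_0$ is normal in $H$. This proves (1).

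Suppose $H\subset H^\sat$. Then $H=H_0$ and $H^\circ=\widehat H=\prod_iH_i$. The group $H^\sat/H^\circ=\Gamma/(\Gamma\cap H^\circ)$ is diagonalizable, with character group
$$\Ann(\Gamma\cap H^\circ)/\Ann\Gamma=\X_{G,G/H^\circ}/\Lambda(\g,\h).$$
By Lemma \ref{Lem:Gamma}(3), $\chi_\lambda=\lambda^{-1}$ on $\Gamma\supset Z(G)$. The product decompositions follow from Corollary \ref{Cor:product}, and Table \ref{T:weight} was verified in Subsection \ref{SS:tables}. This proves (2).

Finally, $H=(\Gamma\cap H)H^\circ$. So $\chi_\lambda$ is trivial on $H$ iff $\lambda$ lies in $\Ann(\Gamma\cap H)=\X_{G,G/H}$. This proves (3). \qed

\section{Algorithm}\label{S:alg}
For a small subgroup $H\subset G$ the two theorems give the following procedure. Passing to a finite cover, we may assume that $G$ is as in Theorem \ref{Thm:weight}.

{\it Step 1.} In each $\h\cap\g_i$ take the largest ideal occurring in Table \ref{T:root}, or zero if there is none. This determines $\widehat H$ and $\Lambda(\g,\h)$.

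{\it Step 2.} Read off $\X_{G,G/\widehat H}$, $H^\sat$ and the characters $\chi_\lambda$ from Theorem \ref{Thm:weight}(2), applied to $\widehat H$.

{\it Step 3.} The lattice $\X_{G,G/H}$ consists of all $\lambda\in\X_{G,G/\widehat H}$ such that $\chi_\lambda$ is trivial on $H\cap H^\sat$.

The reduction of arbitrary homogeneous spaces and affine homogeneous vector bundles to this case is not part of the two theorems. For it we refer to \cite[Section 6]{L}.

\end{document}
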